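# Highest weight covers of cyclotomic KLR algebras of types $A$ and $C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evseev and Mathas proved that the cyclotomic KLR algebras of affine types $A$ and $C$, and their deformations, are graded cellular. We show that these cellular structures come from highest weight categories, compatibly with induction and restriction. The resulting quasi-hereditary algebras exist in every level and over every field, and they categorify the whole Fock space. In level one, and in all levels for $A_\infty$ and $C_\infty$, they are unique, have an explicit description, and carry a graded cellular basis extending that of Evseev and Mathas. We show that this last statement fails in level two in affine type $C$.

## 1. Introduction

Khovanov and Lauda [KL] and Rouquier [R2] attached a family of graded algebras to each symmetrisable Kac–Moody algebra. By a theorem of Kang and Kashiwara [KK], the cyclotomic quotients of these *KLR algebras* categorify the integrable simple modules $L(\Lambda)$.

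For the quivers $A^{(1)}_{e-1}$ and $C^{(1)}_{e-1}$, Evseev and Mathas [EM] deformed the cyclotomic KLR algebra to an algebra $R_n$ over a graded polynomial ring $\mathcal O$, such as $\mathbb Z[\xi]$, and proved that $R_n$ is graded cellular. Its cell modules are the Specht modules $S^\lambda$, labelled by the set $\mathcal P_n$ of $\ell$-partitions of $n$, where $\ell$ is the level of $\Lambda$. This extended work of Hu and Mathas [HM1] in type $A$. Mathas and Tubbenhauer [MT] gave another proof for the undeformed algebras, and Li and Shi [LS] have since treated quiver Hecke–Clifford superalgebras.

In type $A$ much more is true. The cellular structure is the truncation of a quasi-hereditary structure on a Schur algebra, and the Schur algebras categorify the Fock space [DJM, HM2, SW, W]. We know of no such result in affine type $C$. The weighted KLRW algebras of [MT] are shown there to be quasi-hereditary only in type $A$. In type $C_\infty$, Brundan and Davidson [BD] realise the categorified tensor powers of the natural module using the queer Lie superalgebra, and level one reduces to type $A$ by [BMSS].

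Our first result, Theorem 4.2.2, strengthens the cellularity theorem of [EM] in both types at once. We allow $e=\infty$.

**Theorem A.** *For every $\Lambda$ there are graded split quasi-hereditary $\mathcal O$-algebras $\mathcal S_n$, for $n\ge0$, with weight posets $(\mathcal P_n,\trianglerighteq)$, and idempotents $\varepsilon$ with $\varepsilon\mathcal S_n\varepsilon=R_n$, such that:*

a) *The heredity ideals truncate to the cell ideals of $R_n$, the standard modules truncate to the Specht modules, and truncation is fully faithful on $\Delta$-filtered modules.*

b) *The $i$-restriction and $i$-induction functors lift to exact biadjoint functors that preserve $\Delta$-filtered modules.*

The substance of Theorem A is part (b). Over a field the classes of the Specht modules are usually linearly dependent, so the categorification theorem of [EM] sees only one summand of the Fock space. Corollary 4.2.3 recovers all of it.

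**Theorem B.** *For any field $\mathbb F$, the algebras $\mathbb F\otimes\mathcal S_n$ categorify the level $\ell$ Fock space of type $A$ or $C$, with the standard modules giving the standard basis.*

The two cellular structures of [EM], for dominance and reverse dominance, lift to Ringel dual highest weight categories (Proposition 4.3.1).

To build $\mathcal S_n$ we use the universal extensions of Dlab and Ringel [DR] in a refinement of an exact category of Du, Parshall and Scott [DPS]. The obstacle is that inducing or restricting a Specht filtration puts the factors in the wrong order, and Specht modules can have extensions in both directions. The key new result is Theorem 3.3.3, which says that the factors can always be reordered, however many inductions and restrictions are applied to a Specht module.

One would like $\mathcal S_n$ to be cellular as well. This is the content of Theorem 5.2.2.

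**Theorem C.** *Suppose that $\ell=1$ or $e=\infty$, and that the degree zero part of $\mathcal O$ is $\mathbb Q$ or $\mathbb Z_{(p)}$. Then the algebras in Theorem A are unique up to graded Morita equivalence, and one can take*
$$\mathcal S_n=\operatorname{END}_{R_n}(R_n\oplus Y)^{\mathrm{op}},$$
*where $Y$ is a direct sum of restrictions of Specht modules. The cellular basis of $R_n$ extends to a graded cellular basis of $\mathcal S_n$, and the double centraliser property survives specialisation to a field.*

When $p=2$, we require the involution axiom for a cellular basis only modulo higher cells, as in [GG]. Theorem 5.3.1 shows that the first hypothesis of Theorem C cannot be dropped.

**Theorem D.** *In type $C^{(1)}_{e-1}$ with $\Lambda=2\Lambda_0$ and $n=2e-2$, there is a two-parameter deformation $R_n$ whose anti-involution does not extend homogeneously to any algebra satisfying Theorem A(a).*

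Theorem D concerns the deformed algebras, and it does not rule out a duality after specialising the parameters. For $e<\infty$ and $\ell>1$ we prove the double centraliser property only over $\mathcal O$. The cellular basis theorem of [EM] is used throughout.

## 2. KLR algebras

This section fixes notation and states the results that we take from the literature.

### 2.1. Content systems

Let $\mathcal O$ be either $\Bbbk[\xi]$, for a subring $\Bbbk\subseteq\mathbb Q$, or $\mathbb Q[\xi_1,\xi_2]$. The indeterminates have degree $2$, so they are the squares of those in [EM]. As $\mathcal O$ is regular of dimension at most $2$, finitely generated reflexive graded $\mathcal O$-modules are free. Let $K$ be the field of fractions of $\mathcal O$ and write $KM=K\otimes_{\mathcal O}M$. Modules over $\mathcal O$-algebras are graded and finitely generated. We write $q$ for the grading shift, and $\operatorname{HOM}$, $\operatorname{END}$ and $\operatorname{EXT}$ include all degrees.

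Let $\Gamma$ have type $A^{(1)}_{e-1}$ with $e\ge2$, or $C^{(1)}_{e-1}$ with $e\ge3$, where $e=\infty$ means $A_\infty$ or $C_\infty$. In type $A$ put $h=e$ and $I=\mathbb Z/h$. In type $C$ put $h=2e-2$ and $I=(\mathbb Z/h)/\pm$. Congruence modulo $\infty$ is equality.

Fix a **charge** $\rho\in\mathbb Z^\ell$ with $\Lambda=\sum_k\Lambda_{\rho_k}$. Fix elements $x,z_1,\dots,z_\ell\in\mathcal O$ of degree $2$ such that the elements $\pm(z_k+bx)$, for $1\le k\le\ell$ and $b\in\mathbb Z$, are pairwise distinct. For example, take $z_k=k\xi$ and $x=(2\ell+1)\xi$ in $\mathbb Z[\xi]$.

The node $A=(k,r,c)$ lies in component $k$, row $r$ and column $c$. It is **below** the nodes that precede it lexicographically. Its **diagonal** is $b=\rho_k+c-r$ and its **residue** is the class of $b$ in $I$. Put $w=z_k+bx$. In type $A$ the **content** of $A$ is $\mathsf c(A)=w$. In type $C$ it is
$$\mathsf c(A)=\begin{cases}w^2&\text{if }b\equiv-b \pmod h,\\ \pm w&\text{if }b\equiv\pm i \pmod h\text{ with }0<i<e-1.\end{cases}$$

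This is a graded content system, in the sense of [EM, §3.1], for every $n$. The weight polynomial $W_i(u)$ is the product of the $u-\mathsf c(k,1,1)$ over the nodes $(k,1,1)$ of residue $i$. The $Q$-polynomials are $Q_{i,i+1}=u-v+x$, with the following exceptions:

- In type $A^{(1)}_1$, we have $Q_{01}=(u-v+x)(v-u+x)$.
- In type $C$, we have $Q_{01}=u-(v-x)^2$ and $Q_{e-2,e-1}=(u+x)^2-v$.

Let $R_n$ be the cyclotomic KLR algebra over $\mathcal O$ for these polynomials [EM, §2.3]. It has generators $1_{\mathbf i}$, $y_m$ and $\psi_k$, which are fixed by an anti-involution $*$. Setting the indeterminates to zero gives the usual cyclotomic KLR algebra. By a **block** we mean the summand of $R_n$ belonging to a multiset of residues.

### 2.2. Seminormal and cellular bases

All tableaux are standard. Write $\mathsf s\trianglerighteq\mathsf t$ if the shape of the restriction $\mathsf s_{\downarrow m}$ dominates that of $\mathsf t_{\downarrow m}$ for all $m$, and order pairs of tableaux componentwise. The row reading tableau $\mathsf t^\lambda$ is the most dominant tableau of shape $\lambda$. Let $\mathsf tA$ be the tableau obtained from $\mathsf t$ by putting the next entry in the node $A$. For an addable node $A$ of $\mu$ set
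$$\gamma(\mu,A)=\frac{\prod_{A'}(\mathsf c(A)-\mathsf c(A'))}{\prod_{B'}(\mathsf c(A)-\mathsf c(B'))},$$
where $A'$ and $B'$ run over the addable and removable nodes of $\mu$ that are below $A$ and have the same residue as $A$.

**2.2.1. Theorem** (Evseev–Mathas [EM, §§3–4]).

a) *We have $KR_n=\bigoplus_{\lambda\in\mathcal P_n}\operatorname{End}_K(V_\lambda)$, where $V_\lambda$ has a basis $\{v_{\mathsf t}\}$ indexed by the $\lambda$-tableaux. The $1_{\mathbf i}$ and $y_m$ act diagonally, through residues and contents, and*
$$\psi_kv_{\mathsf t}=\alpha_k(\mathsf t)v_{\mathsf t}+\beta_k(\mathsf t)v_{s_k\mathsf t}.$$
*The last term is omitted if $s_k\mathsf t$ is not standard. The scalars depend only on the nodes containing $k$ and $k+1$, and $\beta_k(\mathsf t)=1$ if $\mathsf t\triangleright s_k\mathsf t$.*

b) *There is an invariant form on $V_\lambda$ with $\langle v_{\mathsf s},v_{\mathsf t}\rangle=\delta_{\mathsf{st}}\gamma_{\mathsf t}$. Here $\gamma_\varnothing=1$, and $\gamma_{\mathsf uA}=\pm\gamma(\mu,A)\gamma_{\mathsf u}$ if $\mathsf u$ has shape $\mu$. If $\mathsf t\triangleright s_k\mathsf t$ then $\gamma_{s_k\mathsf t}=\beta_k(s_k\mathsf t)\gamma_{\mathsf t}$.*

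c) *Define $f_{\mathsf{st}}\in KR_n$ by $f_{\mathsf{st}}v_{\mathsf u}=\delta_{\mathsf{tu}}\gamma_{\mathsf t}v_{\mathsf s}$. Then $R_n$ has a graded cellular basis*
$$\psi_{\mathsf{st}}\in f_{\mathsf{st}}+\sum_{(\mathsf u,\mathsf v)\triangleright(\mathsf s,\mathsf t)}Kf_{\mathsf{uv}}.$$
*The cell module is $S^\lambda=R_nv_{\mathsf t^\lambda}$. It has a basis $\psi_{\mathsf s}\in v_{\mathsf s}+\sum_{\mathsf u\triangleright\mathsf s}Kv_{\mathsf u}$, and $\psi_{\mathsf{st}}v=\langle\psi_{\mathsf t},v\rangle\psi_{\mathsf s}$ for $v\in V_\lambda$.*

d) *The same statements hold with dominance reversed and "below" replaced by "above". This gives a basis $\psi'_{\mathsf{st}}$, scalars $\gamma'_{\mathsf t}$ and cell modules $S_\lambda$. Up to shift, $S_\lambda$ is the $\mathcal O$-dual of $S^\lambda$. Each block has a $*$-invariant symmetrising trace $\operatorname{tr}$ of even degree.*

Explicitly, $\psi_{\mathsf t^\lambda\mathsf t^\lambda}=\prod_m\prod_A(y_m-\mathsf c(A))1_{\mathbf i}$. Here $\mathbf i$ is the residue sequence of $\mathsf t^\lambda$, and $A$ runs over the addable $i_m$-nodes of $\mathsf t^\lambda_{\downarrow m}$ below the entry $m$. By (c), if a set $\Omega$ of pairs of tableaux is closed upwards under dominance, then
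$$R_n\cap\sum_{(\mathsf s,\mathsf t)\in\Omega}Kf_{\mathsf{st}}=\bigoplus_{(\mathsf s,\mathsf t)\in\Omega}\mathcal O\psi_{\mathsf{st}}.\tag{2.2.2}$$

### 2.3. Induction and restriction

Let $E=\bigoplus_iE_i$ and $F=\bigoplus_iF_i$ be restriction and induction along $R_n\to R_{n+1}$. A **word** is a composite of functors $E_i$ and $F_j$.

**2.3.1. Theorem** ([KK, Theorems 4.5, 5.1 and 5.2], [K, §3]). *The algebra $R_{n+1}$ is projective as a left and as a right $R_n$-module, and $E_i$ and $F_i$ are biadjoint up to shift. On each block of $R_n$ there is a natural isomorphism, in which we suppress shifts,*
$$\Theta\colon F_jE_i\oplus\mathrm{Id}^{\oplus a}\xrightarrow{\ \sim\ }E_iF_j\oplus\mathrm{Id}^{\oplus b},$$
*for some $a,b\ge0$. Its component $F_jE_i\to E_iF_j$ is $r\otimes m\mapsto r\psi_n\otimes m$.*

Using Theorem 2.2.1(a), we identify
$$EV_\mu=\bigoplus_BV_{\mu-B}\ \text{ via }v_{\mathsf uB}\mapsto v_{\mathsf u},\qquad FV_\mu=\bigoplus_AV_{\mu+A}\ \text{ via }r\otimes v_{\mathsf u}\mapsto\sum_Arv_{\mathsf uA}.\tag{2.3.2}$$

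## 3. Specht filtrations

The aim of this section is to reorder the factors of $XS^\lambda$ for an arbitrary word $X$.

### 3.1. Layered lattices

A **lattice** is an $R_n$-module that is free over $\mathcal O$. An **ordering** is a total order on $\mathcal P_n$ that refines dominance. Given an ordering and a lattice $M$, let $M_{\ge\nu}$ be the intersection of $M$ with the sum of the $V_\mu$-isotypic components of $KM$, for $\mu\ge\nu$. Define $M_{>\nu}$ similarly. The quotient $M_\nu=M_{\ge\nu}/M_{>\nu}$ is a **layer** of $M$, and we view it inside the $V_\nu$-isotypic component.

**3.1.1. Definition.** *A lattice $M$ is **layered** if $M_\nu$ is a direct sum of shifts of $S^\nu$, for every ordering and every $\nu$. A short exact sequence of layered lattices is **strict** if, for every ordering, it induces a split exact sequence on each layer.*

Since $\operatorname{END}(S^\nu)=\mathcal O$, direct summands of layered lattices are layered. Note also that if $U$ is $\mathcal O$-free, then every submodule of $S^\nu\otimes U$ with torsion-free quotient has the form $S^\nu\otimes U'$.

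### 3.2. Comparing filtrations

A **Specht filtration** of $M$ is a chain $0=M^{(0)}\subset\dots\subset M^{(r)}=M$ in which each $M^{(j)}/M^{(j-1)}$ is a shift of some $S^{\mu_j}$. A **frame** for it is a family of $KR_n$-maps $\phi_j\colon V_{\mu_j}\to KM^{(j)}$ that induce isomorphisms $S^{\mu_j}\to M^{(j)}/M^{(j-1)}$.

The $\phi_j$ with $\mu_j=\nu$ form a basis of $\operatorname{Hom}(V_\nu,KM)$. Hence frames for two Specht filtrations of $M$ are related by transition matrices $g_\nu$ over $K$. The filtrations are **equivalent** if $\det g_\nu\in\mathcal O^\times$ for all $\nu$. This does not depend on the frames, which are unique up to triangular matrices with units on the diagonal.

If $M$ is layered then each ordering gives a Specht filtration, unique up to equivalence, by splitting up the layers. A Specht filtration of $M$ is **tight** if $M$ is layered and the filtration is equivalent to each of these.

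**3.2.1. Lemma.**

a) *For any two Specht filtrations of $M$, the product $\prod_\nu(\det g_\nu)^{\dim V_\nu}$ is a unit.*

b) *For a tight filtration, each sequence $0\to M^{(j)}\to M^{(k)}\to M^{(k)}/M^{(j)}\to0$ is a strict sequence of layered lattices.*

*Proof.* The lattices $M$ and $\sum_j\phi_j(S^{\mu_j})$ have the same subquotients with respect to the flag $KM^{(j)}$, so they have the same top exterior power. This proves (a).

For (b), fix an ordering and put $N=M_{\ge\nu}$ and $N^{(j)}=N\cap M^{(j)}$. The quotient $N^{(j)}/N^{(j-1)}$ is zero if $\mu_j<\nu$. Otherwise it has an embedding $\iota_j$ into $S^{\mu_j}$ with torsion cokernel. By tightness and the first paragraph, $N$ has the same top exterior power as $\sum_{\mu_j\ge\nu}\phi_j(S^{\mu_j})$. At any height one prime of $\mathcal O$, the lengths of the cokernels of the $\iota_j$ therefore sum to zero. So each $\iota_j$ is an isomorphism in codimension one.

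We show by induction on $j$ that $\iota_j$ is an isomorphism. If this holds for smaller indices then $M/N^{(j-1)}$ is filtered by free $\mathcal O$-modules, so $N^{(j-1)}$ is an $\mathcal O$-summand of $N^{(j)}$. The module $N^{(j)}$ is reflexive because $M/N^{(j)}$ is torsion-free. Thus $\iota_j$ is a map of reflexive modules, and hence an isomorphism.

Consequently, $(M^{(k)})_{\ge\nu}$ maps onto $(M^{(k)}/M^{(j)})_{\ge\nu}$, and the layers $(M^{(j)})_\nu$ filter $M_\nu=S^\nu\otimes U$ with factors that are zero or shifts of $S^\nu$. This filtration comes from a filtration of $U$ with free factors, so it splits. ∎

### 3.3. Branching filtrations

We start with the words in which all inductions are applied first. By (2.3.2), the $V_\nu$-isotypic component of $E^aF^bV_\lambda$ is $V_\nu\otimes W$. The space $W$ has a basis of symbols $[\sigma,\tau]$, where $\sigma$ and $\tau$ are skew tableaux of shapes $\kappa/\nu$ and $\kappa/\lambda$, for some $\kappa\in\mathcal P_{n+b}$. Put $\gamma_\tau=\gamma_{\mathsf t^\lambda\tau}/\gamma_{\mathsf t^\lambda}$.

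**3.3.1. Proposition.** *Let $\lambda\in\mathcal P_n$ and $M=E^aF^bS^\lambda$. For every ordering, $M_\nu=\bigoplus_{\sigma,\tau}S^\nu\otimes w_{\sigma\tau}$, where $w_{\sigma\tau}$ is $\gamma_\tau[\sigma,\tau]$ plus a $K$-linear combination of more dominant symbols with the same residue sequences. In particular, $M$ is layered.*

*Proof.* Put $N=n+b$. Let $L$ and $L'$ be the spans of the $\psi_{\mathsf{uv}}\in R_n$ with $\mathsf v\trianglerighteq\mathsf t^\lambda$ and $\mathsf v\triangleright\mathsf t^\lambda$, respectively. These are left ideals by (2.2.2), and $l\mapsto\gamma_{\mathsf t^\lambda}^{-1}lv_{\mathsf t^\lambda}$ identifies $L/L'$ with a shift of $S^\lambda$.

Since $R_N$ is projective over $R_n$, we have $M\cong R_NL/R_NL'$ up to shift, and $R_N/R_NL$ is torsion-free. So $R_NL=R_N\cap KR_NL$. The space $KR_NL$ is spanned by the $f_{\mathsf{st}}$ with $\mathsf t_{\downarrow n}\trianglerighteq\mathsf t^\lambda$. By (2.2.2), the corresponding $\psi_{\mathsf{st}}$ are a basis of $R_NL$. The same argument applies to $L'$.

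Hence the images $m^\tau_{\mathsf s}$ of the elements $\psi_{\mathsf s,\mathsf t^\lambda\tau}$ are a basis of $M$. Let $v^\tau_{\mathsf s}$ be the copy of $v_{\mathsf s}$ in the summand of $F^bV_\lambda$ labelled by $\tau$. By Theorem 2.2.1(c),
$$m^\tau_{\mathsf s}\in\gamma_\tau v^\tau_{\mathsf s}+\sum_{(\mathsf s',\mathsf t^\lambda\tau')\triangleright(\mathsf s,\mathsf t^\lambda\tau)}Kv^{\tau'}_{\mathsf s'},$$
and all terms have the same residue sequences. It follows that $M_{\ge\nu}$ is spanned by the $m^\tau_{\mathsf s}$ for which $\mathsf s_{\downarrow N-a}$ has shape at least $\nu$. So $M_\nu$ has as a basis the images of the $m^\tau_{\mathsf u\sigma}$, where $\mathsf u$ has shape $\nu$.

No other $\nu$-tableau dominates $\mathsf t^\nu$. The image of $m^\tau_{\mathsf t^\nu\sigma}$ is therefore $v_{\mathsf t^\nu}\otimes w_{\sigma\tau}$, with $w_{\sigma\tau}$ of the stated form, and $M_\nu$ contains all of the elements $\psi_{\mathsf u}\otimes w_{\sigma\tau}$. These elements are triangular for the same order as the $m^\tau_{\mathsf u\sigma}$, with the same leading terms. The transition matrix between the two families is then unitriangular with entries in $\mathcal O$. Hence the $\psi_{\mathsf u}\otimes w_{\sigma\tau}$ are a basis of $M_\nu$. ∎

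In particular, $ES^\mu$ has layers $S^{\mu-B}$ and $FS^\mu$ has layers $\gamma(\mu,A)S^{\mu+A}$. In both cases the shapes are totally ordered by dominance. A Specht filtration of $M$ therefore induces Specht filtrations of $E_iM$ and $F_iM$. Their frames are
$$E_i\phi_j|_{V_{\mu_j-B}}\qquad\text{and}\qquad\gamma(\mu_j,A)\,F_i\phi_j|_{V_{\mu_j+A}}.$$
The transition matrices between two induced filtrations are direct sums of the original transition matrices. So **equivalent filtrations induce equivalent filtrations**. Iterating this construction defines the **branching filtration** of $XS^\lambda$, for any word $X$.

**3.3.2. Lemma.** *Under $\Theta$, the branching filtrations of $F_jE_iS^\mu\oplus(S^\mu)^{\oplus a}$ and $E_iF_jS^\mu\oplus(S^\mu)^{\oplus b}$ are equivalent.*

*Proof.* Let $\mu\in\mathcal P_n$. By Lemma 3.2.1(a), it suffices to show that $\det g_\nu$ is a unit for $\nu\ne\mu$. Such a shape has the form $\nu=\mu-B+A$ and occurs once on each side. The two frames are $\gamma(\mu-B,A)$ and $\gamma(\mu,A)$ times the inclusions of $V_\nu$ given by (2.3.2).

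Let $\mathsf u$ have shape $\mu-B$ and put $\beta=\beta_n(\mathsf uBA)$. The $\nu$-component of $1\otimes v_{\mathsf uB}\in FEV_\mu$ is $v_{\mathsf uA}$. Its image $\psi_n\otimes v_{\mathsf uB}\in EFV_\mu$ has component $\psi_nv_{\mathsf uBA}$ in $V_{\mu+A}$, and so has $\nu$-component $\beta v_{\mathsf uA}$. Thus $\Theta$ acts on $V_\nu$ by $\beta$, and it remains to check that
$$\beta\,\gamma(\mu-B,A)=\pm\gamma(\mu,A).$$

If $B$ is above $A$ then $\beta=1$, and the two $\gamma$-factors agree because they involve only nodes below $A$. If $B$ is below $A$ then $\gamma_{\mathsf uBA}=\beta\gamma_{\mathsf uAB}$ by Theorem 2.2.1(b). That is,
$$\gamma(\mu-B,B)\,\gamma(\mu,A)=\pm\beta\,\gamma(\mu-B,A)\,\gamma(\nu,B).$$
Here $\gamma(\mu-B,B)=\gamma(\nu,B)$ since $A$ is above $B$, and the identity follows. ∎

**3.3.3. Theorem.** *For every word $X$ and every $\lambda$, the branching filtration of $XS^\lambda$ is tight.*

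*Proof.* We use induction on the number of pairs of letters of $X$ in which an $F$ stands to the left of an $E$. If there are none, then the branching filtration has the frame $v\mapsto\pm\gamma_\tau v\otimes[\sigma,\tau]$, where the residues of $\sigma$ and $\tau$ are prescribed by $X$. This is tight by Proposition 3.3.1.

Otherwise, write $X=X_1F_jE_iX_2$. By naturality, the transition matrices of $\Theta$ on $X_2S^\lambda$ are direct sums of those in Lemma 3.3.2. Applying $X_1$ gives an isomorphism
$$XS^\lambda\oplus(X_1X_2S^\lambda)^{\oplus a}\cong X_1E_iF_jX_2S^\lambda\oplus(X_1X_2S^\lambda)^{\oplus b}$$
under which the branching filtrations are equivalent. By induction, the filtrations of all summands other than $XS^\lambda$ are tight. So $XS^\lambda$ is layered, and the filtration of the left-hand side is tight. Since $\det g_\nu$ is multiplicative on direct sums, the filtration of $XS^\lambda$ is tight. ∎

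## 4. Highest weight covers

This section uses Theorem 3.3.3 to prove Theorems A and B.

### 4.1. An exact category

Let $\mathscr L_n$ be the category of $R_n$-lattices $M$ such that $XM$ is layered for every word $X$, including the empty word. A short exact sequence in $\mathscr L_n$ is **admissible** if every word sends it to a strict sequence.

For a fixed ordering, the sequences that split on each layer form an exact structure, with pullbacks and pushouts computed in the module category [DPS, §3]. Words are exact functors, so they commute with these operations. Hence the admissible sequences make $\mathscr L_n$ an exact category, and idempotents split in it. The admissible extensions form a graded $\mathcal O$-submodule $\operatorname{Ex}(M,N)$ of $\operatorname{EXT}^1_{R_n}(M,N)$. In particular, $\operatorname{Ex}(M,N)$ is finitely generated.

The Specht modules belong to $\mathscr L_n$ by Theorem 3.3.3. Let $\mathscr A_n$ be the closure of their shifts under admissible extensions.

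**4.1.1. Lemma.**

a) *If $\operatorname{Ex}(S^\lambda,S^\mu)\neq0$ then $\mu\triangleright\lambda$.*

b) *The functors $E_i$ and $F_i$ restrict to exact functors between the categories $\mathscr A_n$. In particular, $R_n=F^nS^\varnothing\in\mathscr A_n$.*

*Proof.* If $\mu\not\triangleright\lambda$, choose an ordering with $\mu\le\lambda$. An admissible extension $M$ of $S^\lambda$ by $S^\mu$ has $M_{>\lambda}=0$, so the splitting of $M_\lambda\to S^\lambda$ splits $M$. This proves (a).

By definition, $E_i$ preserves admissible sequences, so for (b) we need only show that $E_iS^\lambda\in\mathscr A_{n-1}$. A word $X$ sends the terms of the branching filtration of $E_iS^\lambda$ to terms of the branching filtration of $XE_iS^\lambda$. By Theorem 3.3.3 and Lemma 3.2.1(b), the extensions that build $E_iS^\lambda$ are admissible. The same argument applies to $F_i$. ∎

**4.1.2. Proposition.** *For each $\lambda\in\mathcal P_n$ there is a projective object $P^\lambda$ of $\mathscr A_n$ and an admissible sequence $0\to N\to P^\lambda\to S^\lambda\to0$, where $N$ is an iterated admissible extension of shifts of modules $S^\mu$ with $\mu\triangleright\lambda$. Every projective object of $\mathscr A_n$ is a summand of a direct sum of shifts of the $P^\lambda$.*

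*Proof.* List the $\mu\triangleright\lambda$ as $\mu_1<\dots<\mu_r$ for some ordering, and put $P_0=S^\lambda$. A finite set of homogeneous generators of $\operatorname{Ex}(P_{k-1},S^{\mu_k})$ defines an admissible sequence $0\to Z_k\to P_k\to P_{k-1}\to0$, where $Z_k$ is a sum of shifts of $S^{\mu_k}$. For each $\nu$ we have an exact sequence
$$\operatorname{HOM}(Z_k,S^\nu)\to\operatorname{Ex}(P_{k-1},S^\nu)\to\operatorname{Ex}(P_k,S^\nu)\to\operatorname{Ex}(Z_k,S^\nu),$$
whose first map is surjective when $\nu=\mu_k$. By induction and Lemma 4.1.1(a), $\operatorname{Ex}(P_k,S^\nu)=0$ unless $\nu\in\{\mu_{k+1},\dots,\mu_r\}$. So $P^\lambda=P_r$ is projective in $\mathscr A_n$.

By the horseshoe lemma, every object of $\mathscr A_n$ is an admissible quotient of a sum of shifts of the $P^\lambda$, with kernel in $\mathscr A_n$. This gives the last claim. ∎

### 4.2. Categorification

Let $\mathcal S$ be a graded $\mathcal O$-algebra that is free of finite rank. Following [R1, §4.1], it is **split quasi-hereditary** with weight poset $\mathcal P_n$ if it has $\mathcal O$-free modules $\Delta(\lambda)$ with the following properties:

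- We have $\operatorname{END}(\Delta(\lambda))=\mathcal O$, and $\operatorname{HOM}(\Delta(\lambda),\Delta(\mu))=0$ unless $\mu\trianglerighteq\lambda$.
- There is a projective generator $\bigoplus_\lambda P(\lambda)$ with surjections $P(\lambda)\to\Delta(\lambda)$, whose kernels are filtered by shifts of modules $\Delta(\mu)$ with $\mu\triangleright\lambda$.

This structure is preserved by base change.

**4.2.1. Definition.** *A **highest weight tower** is a sequence of such algebras $\mathcal S_n$, with homogeneous idempotents $\varepsilon$ satisfying $\varepsilon\mathcal S_n\varepsilon=R_n$, for which the functor $\pi M=\varepsilon M$ has the following properties.*

(T1) *We have $\pi\Delta(\lambda)\cong S^\lambda$, and $\pi$ is fully faithful on $\Delta$-filtered modules.*

(T2) *There are exact graded $\mathcal O$-linear functors $\mathsf E_i$ and $\mathsf F_i$, biadjoint up to shift, that preserve $\Delta$-filtered modules and satisfy $\pi\mathsf E_i\cong E_i\pi$ and $\pi\mathsf F_i\cong F_i\pi$.*

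Condition (T1) gives the double centraliser property $\mathcal S_n=\operatorname{END}_{R_n}(\varepsilon\mathcal S_n)^{\mathrm{op}}$, so $K\mathcal S_n=\bigoplus_\lambda\operatorname{End}_K(K\Delta(\lambda))$. Each heredity ideal is an $\mathcal O$-summand of $\mathcal S_n$, so it is the intersection of $\mathcal S_n$ with the corresponding simple factors. By (2.2.2), it truncates to a cell ideal of $R_n$. Theorem A therefore follows from the next result.

**4.2.2. Theorem.** *A highest weight tower exists. Its category of $\Delta$-filtered $\mathcal S_n$-modules is equivalent to $\mathscr A_n$ as an exact category.*

*Proof.* Put $\mathbf P_n=R_n\oplus\bigoplus_\lambda P^\lambda$ and $\mathcal S_n=\operatorname{END}(\mathbf P_n)^{\mathrm{op}}$, and let $\varepsilon$ be the projection onto $R_n$. Set $H=\operatorname{HOM}(\mathbf P_n,-)$ and $\Delta(\lambda)=HS^\lambda$. Spaces of homomorphisms between lattices are reflexive, so $\mathcal S_n$ and $\Delta(\lambda)$ are $\mathcal O$-free.

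We have $\pi H\cong\mathrm{Id}$, and $H$ is fully faithful because $\mathbf P_n$ is a generator. Moreover, $H$ sends admissible sequences to exact sequences. By Proposition 4.1.2, $\mathcal S_n$ is split quasi-hereditary with $P(\lambda)=HP^\lambda$. For $M,N\in\mathscr A_n$, a projective presentation of $M$ in $\mathscr A_n$ computes both $\operatorname{Ex}(M,N)$ and $\operatorname{EXT}^1(HM,HN)$, so these are equal. Hence $H$ is an exact equivalence from $\mathscr A_n$ to the $\Delta$-filtered modules, which proves (T1).

By Lemma 4.1.1(b) and biadjointness, $E_i$ and $F_i$ preserve the projective objects of the categories $\mathscr A_n$. They therefore define functors on projective $\mathcal S_n$-modules, which extend uniquely to right exact functors $\mathsf E_i$ and $\mathsf F_i$ on all modules. Natural transformations between words extend uniquely too. In particular, the units and counits extend, so $\mathsf E_i$ and $\mathsf F_i$ are biadjoint up to shift, and hence exact.

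Taking projective presentations shows that $\pi\mathsf E_i\cong E_i\pi$, and that $\mathsf E_iHM\cong HE_iM$ for $M\in\mathscr A_n$. The same holds for $\mathsf F_i$. This proves (T2). ∎

Let $\mathbb F$ be a field that is an $\mathcal O$-algebra on which the indeterminates act as zero. If $\mathcal O=\mathbb Z[\xi]$ then $\mathbb F$ can be any field. Put $d_A(\lambda)=\frac12\deg\gamma(\lambda,A)$ and $d_B(\lambda)=\frac12\deg\gamma(\lambda-B,B)$.

**4.2.3. Corollary.** *The categorical action on the modules for the cyclotomic KLR algebras $\mathbb F\otimes R_n$ lifts to the quasi-hereditary algebras $\mathbb F\otimes\mathcal S_n$. The sum of their Grothendieck groups has $\mathbb Z[q^{\pm1}]$-basis $\{[\Delta(\lambda)]\}$, and*
$$\mathsf E_i[\Delta(\lambda)]=\sum_Bq^{d_B(\lambda)}[\Delta(\lambda-B)],\qquad\mathsf F_i[\Delta(\lambda)]=\sum_Aq^{d_A(\lambda)}[\Delta(\lambda+A)],$$
*where $B$ and $A$ run over the removable and addable $i$-nodes of $\lambda$.*

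*Proof.* The KLR action on $F^m$, the adjunctions and the isomorphisms $\Theta$ all lift, as in the last proof. They are given by maps of bimodules, so they survive base change. The formulas come from applying $H$ to the branching filtrations of $E_iS^\lambda$ and $F_iS^\lambda$, whose shifts are given in [EM, §6.1]. ∎

After the usual weight-dependent shift of $\mathsf F_i$, these formulas define the Fock space of [EM, §6.4]. This proves Theorem B.

### 4.3. Ringel duality

By Theorem 2.2.1(d), the construction also applies to the modules $S_\lambda$ and reverse dominance. Call the resulting categories and algebras $\mathscr A'_n$ and $\mathcal S'_n$.

**4.3.1. Proposition.** *There is an exact anti-equivalence between the $\Delta$-filtered modules for $\mathcal S_n$ and for $\mathcal S'_n$. Hence $\mathcal S'_n$ is Morita equivalent to the opposite of the Ringel dual of $\mathcal S_n$.*

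*Proof.* Let $M^\circledast$ be the $\mathcal O$-dual of a layered lattice $M$. Then $(M^\circledast)_{\le\nu}$ is the annihilator of $M_{>\nu}$. So the layers of $M^\circledast$, for the reversed ordering, are the duals of the layers of $M$. Duality commutes with $E_i$ and, by biadjointness, with $F_i$ up to shift. By Theorem 2.2.1(d), it is an exact anti-equivalence $\mathscr A_n\to\mathscr A'_n$. It exchanges projective objects with injective objects, and the latter are the tilting modules. ∎

## 5. Cellular covers

In §§5.1–5.2 we assume that the degree zero part of $\mathcal O$ is $\mathbb Z_{(p)}$ or $\mathbb Q$, and in the second case we put $p=1$. The method imitates the construction of projective modules from the Steinberg module of a reductive group.

### 5.1. Unimodular Specht modules

Call an $\ell$-partition $\kappa$ **unimodular** if the Gram determinant $\prod_{\mathsf t}\gamma'_{\mathsf t}$ of $S_\kappa$ is a unit.

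**5.1.1. Lemma.**

a) *If no $\mu\triangleright\kappa$ lies in the block of $\kappa$, then $\kappa$ is unimodular.*

b) *If $\kappa$ is unimodular then $S^\kappa$ has a perfect invariant symmetric form of even degree, and $\Delta(\kappa)$ is projective in every highest weight tower.*

*Proof.* Let $\bar R$ be the quotient of the block of $\kappa$ by the span of the $\psi'_{\mathsf{st}}$ whose shape does not dominate $\kappa$. The cell $\kappa$ spans an ideal $J$ of $\bar R$, and $J$ has an identity element if and only if the Gram matrix is invertible. In case (a) we have $J=\bar R$.

In case (b), $J$ is a direct factor of $\bar R$. If $\mu\triangleright\kappa$ lies in the same block then any extension of $S^\kappa$ by $S^\mu$ is a lattice, and so an $\bar R$-module. It therefore splits. By (T1), $\operatorname{EXT}^1(\Delta(\kappa),\Delta(\mu))=0$ for all $\mu$, so $\Delta(\kappa)$ is projective. Finally, $S^\kappa\cong S_\kappa^\circledast\cong S_\kappa$ up to shift, which gives the form. ∎

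Let $\dim(\kappa/\mu)$ be the number of skew tableaux of shape $\kappa/\mu$.

**5.1.2. Proposition.** *Suppose that $\ell=1$ or $e=\infty$. Then the vectors $(\dim(\kappa/\mu))_{\mu\in\mathcal P_n}$, for unimodular $\kappa$, span $\mathbb Q^{\mathcal P_n}$.*

*Proof.* Suppose that the component $\kappa^{(k)}$ has $N_k\ge n$ rows, all of length at least $n$. By Aitken's formula [St, Corollary 7.16.3],
$$\dim(\kappa/\mu)=C(\kappa)\prod_{k=1}^\ell\det\Bigl((\kappa^{(k)}_r+N_k-r)_{\mu^{(k)}_s+N_k-s}\Bigr)_{1\le r,s\le N_k}.$$
Here $(y)_m=y(y-1)\cdots(y-m+1)$, and $C(\kappa)\ne0$ is independent of $\mu\in\mathcal P_n$. As $\mu^{(k)}$ varies, the determinants are linearly independent polynomials in the parts of $\kappa^{(k)}$, since their leading monomials differ.

A nonzero polynomial stays nonzero under all but finitely many specialisations of one variable. So it is enough to build unimodular $\kappa$ one row at a time, starting at the bottom of the last component, with infinitely many choices for the length of each row. The number $N_k$ may depend on the later components.

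**Case 1: $e=\infty$.** Take $N_k$ so large that the residue of $(k,N_k+1,1)$ does not occur in the later components. Take each row so long that the residue of the node following its end occurs neither in that row nor in a later row. If $\mu\triangleright\kappa$ then the first row in which they differ is longer in $\mu$, so $\mu$ has more nodes of one of these residues than $\kappa$. Hence $\kappa$ is unimodular by Lemma 5.1.1(a).

**Case 2: $\ell=1$ and $e<\infty$.** Put $N=N_1$ and $a_r=\rho_1+\kappa_r-r$. For $r<N$, choose $a_r-a_{r+1}$ divisible by $hp^{H}$, where $H$ is the largest hook length in row $r+1$. Any two hook lengths in the same column are then congruent modulo $h$, and their ratio is a unit of $\mathcal O$.

Put $D(d)=dx$ if $h\mid d$, and $D(d)=1$ otherwise. Put $T(s)=2z_1+sx$ if $\Gamma$ has type $C$ and $h\mid s$, and $T(s)=1$ otherwise. For diagonals $b'>b$, the product $D(b'-b)T(b'+b)$ is the difference of their contents, up to sign, if their residues agree. Otherwise it is $1$. Therefore,
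$$\prod_{\mathsf t}\gamma'_{\mathsf t}=\pm\prod_{\mathsf t}\prod_m\prod_a\frac{D(a+1-b)\,T(a+1+b)}{D(a-b)\,T(a+b)}=\pm\prod_dD(d)^{n_d}\prod_sT(s)^{m_s}.\tag{5.1.3}$$
Here $b$ is the diagonal of the entry $m$, and $a$ runs over the diagonals of the last nodes in the rows of $\mathsf t_{\downarrow m}$ above that entry. The extra factors from rows of equal length either cancel or equal $1$. The exponents $n_d$ and $m_s$, obtained by collecting terms formally, depend only on $\kappa$ and $\rho_1$.

Let $[d]=1+v+\dots+v^{d-1}$, for an indeterminate $v$. Up to a power of $v$, the product $\prod_d[d]^{n_d}$ is the Gram determinant of the Specht module for the Hecke algebra of the symmetric group [DJ, §4]. Again up to a power of $v$, this determinant is a product of integral powers of ratios $[H]/[H']$, where $H$ and $H'$ are hook lengths in the same column [JM, §3]. (For $v=1$ this is the formula of James and Murphy.) The elements $v,[2],[3],\dots$ are multiplicatively independent and $D(1)=1$. So $\prod_dD(d)^{n_d}$ is the same product of ratios $D(H)/D(H')$, which is a unit.

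It remains to show in type $C$ that $m_s=0$ for even $s$. Apply (5.1.3) in type $C_\infty$ with charge $\rho_1-s/2$. The Gram determinant there is $\pm(2z_1)^{m_s}$. By Lemma 5.1.1(a), it suffices to show that $\kappa$ is maximal in its block in this setting.

Let $\epsilon(y)$, for half-integers $y$, be symbols subject only to $\epsilon(-y)=-\epsilon(y)$. To a partition $\mu$ with at most $N$ rows attach
$$\sum_{r=1}^N\epsilon\bigl(\rho_1-\tfrac s2+\mu_r-r+\tfrac12\bigr).$$
Adding a node on diagonal $b$ changes this sum by $\epsilon(b+\frac12)-\epsilon(b-\frac12)$, which depends only on $|b|$. So the sum depends only on the block of $\mu$. For $\kappa$ no two terms cancel, because $a_r+a_{r'}+1-s$ is odd. Hence $\kappa$ is the only partition in its block with at most $N$ rows, and it is maximal. ∎

### 5.2. Schur algebras

The next lemma holds in all levels.

**5.2.1. Lemma.** *Suppose that $\mathcal S_n$ satisfies (T1) and that $*$ extends to a homogeneous anti-involution of $\mathcal S_n$. Then $\{\psi_{\mathsf{st}}\}$ extends to a graded cellular basis of $\mathcal S_n$ with cell modules $\Delta(\lambda)$.*

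*Proof.* The involution preserves each factor $\operatorname{End}(K\Delta(\lambda))$, since it preserves the corner $\operatorname{End}(V_\lambda)$. On this factor it is the adjoint for a bilinear form on $K\Delta(\lambda)$. We scale this form to extend the form on $V_\lambda$, which shows that it is symmetric. The factor is then identified with $K\Delta(\lambda)\otimes K\Delta(\lambda)$, and $*$ becomes the flip.

The image in this factor of the heredity ideal for $\{\mu\trianglerighteq\lambda\}$ has the form $\Delta(\lambda)\otimes U$. Invariance under the flip gives $U=\mathfrak c\Delta(\lambda)$ for a fractional ideal $\mathfrak c$. The corner of this image is $S^\lambda\otimes S^\lambda$ by Theorem 2.2.1(c), so $\mathfrak c=\mathcal O$.

Extend $\{\psi_{\mathsf s}\}$ to a homogeneous basis $\{u_a\}$ of $\Delta(\lambda)$. Lift $u_a\otimes u_b$ to a homogeneous element $c_{ab}$ of the heredity ideal, taking $c_{\mathsf{st}}=\psi_{\mathsf{st}}$. These elements satisfy the axioms for a graded cellular basis, with $c_{ab}^*\equiv c_{ba}$ modulo higher cells. If $p\neq2$, replacing $c_{ab}$ by $\frac12(c_{ab}+c_{ba}^*)$ makes this an equality. ∎

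**5.2.2. Theorem.** *Suppose that $\ell=1$ or $e=\infty$. Choose finitely many unimodular $\kappa$ whose vectors span $\mathbb Q^{\mathcal P_n}$, and put $Y=\bigoplus_\kappa E^{|\kappa|-n}S^\kappa$.*

a) *The $n$th algebra of any highest weight tower is graded Morita equivalent, compatibly with $\pi$, to $\mathcal S=\operatorname{END}_{R_n}(R_n\oplus Y)^{\mathrm{op}}$.*

b) *After shifting summands of $Y$, the basis $\{\psi_{\mathsf{st}}\}$ extends to a graded cellular basis of $\mathcal S$.*

c) *For $\mathbb F$ as in §4.2, we have $\mathbb F\otimes\mathcal S\cong\operatorname{END}_{\mathbb F\otimes R_n}\bigl(\mathbb F\otimes(R_n\oplus Y)\bigr)^{\mathrm{op}}$.*

*Proof.* (a) By Lemma 5.1.1(b) and (T2), the module $\mathsf E^{|\kappa|-n}\Delta(\kappa)$ is projective. Its ungraded class is $\sum_\mu\dim(\kappa/\mu)[\Delta(\mu)]$. Over the residue field of $\mathcal O$ these classes span the rational Grothendieck group, in which the indecomposable projectives form a basis. So every indecomposable projective occurs as a summand. By the graded Nakayama lemma, $\bigoplus_\kappa\mathsf E^{|\kappa|-n}\Delta(\kappa)$ is a projective generator. Its image under $\pi$ is $Y$, and $\pi(\mathcal S_n\varepsilon)=R_n$, so (a) follows from (T1).

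(b) The module $R_n$ has the perfect invariant symmetric form $\operatorname{tr}(a^*b)$, and $Y$ has such a form by Lemma 5.1.1(b). These forms have even degree. So we can shift summands of $Y$ until the form on $R_n\oplus Y$ is homogeneous on each block. Taking adjoints then extends $*$ to $\mathcal S$, and Lemma 5.2.1 applies.

(c) Lemma 5.1.1 and Proposition 5.1.2 have mirror images, for conjugate $\ell$-partitions. These give a spanning family of $\kappa$ with $\operatorname{EXT}^1(\Delta(\mu),\Delta(\kappa))=0$ for all $\mu$. Such a module $\Delta(\kappa)$ is tilting [R1, §4.1].

Now work over $\mathbb F$. By (b) there is a duality fixing the simple modules, so the tilting module $\Delta(\kappa)$ is self-dual and hence simple. The functor $\mathsf E$ preserves tilting modules by (T2). As in (a), every indecomposable tilting module is a summand of some $\mathsf E^m\Delta(\kappa)$, up to shift.

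Suppose that a simple module $L$ lies in the head or socle of $\mathsf E^m\Delta(\kappa)$. By adjunction, $\Delta(\kappa)$ is a composition factor of $\mathsf F^mL$. Then $F^m\pi L\ne0$, so $\pi L\neq0$.

Let $\mathscr Q$ be the class of sums of shifts of $\mathcal S\varepsilon\cong\mathsf F^n\Delta(\varnothing)$. These modules are projective and injective, so they are tilting. By the last paragraph, every tilting module is both a quotient and a submodule of a module in $\mathscr Q$. Every $\Delta$-filtered module embeds in a tilting module [Ri], and hence in a module in $\mathscr Q$.

Choose an embedding $\mathcal S\to Q_0$ with $Q_0\in\mathscr Q$. Any map from $\mathcal S$ to a tilting module $T$ factors through a module in $\mathscr Q$, so it extends to $Q_0$. Thus $\operatorname{EXT}^{j}(Q_0/\mathcal S,T)=0$ for all $j>0$ and all $T$, which means that $Q_0/\mathcal S$ is $\Delta$-filtered [Ri]. We obtain an exact sequence
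$$0\to\mathcal S\to Q_0\to Q_1,\qquad Q_1\in\mathscr Q.$$
For $Q\in\mathscr Q$ we have $\operatorname{HOM}(M,Q)=\operatorname{HOM}(\pi M,\pi Q)$, because $Q$ is injective and $\pi$ kills no simple submodule of $Q$. Taking $M=\mathcal S$ and passing to kernels gives (c), as in [KSX]. ∎

### 5.3. Failure of duality in level two

**5.3.1. Theorem.** *Let $\Gamma$ have type $C^{(1)}_{e-1}$ with $e<\infty$. Take $\rho=(0,0)$, $\mathcal O=\mathbb Q[\xi_1,\xi_2]$, $x=\xi_1$, $z_1=\xi_2$ and $z_2=2\xi_2$. If a graded split quasi-hereditary algebra $\mathcal S_h$ satisfies (T1), then $*$ does not extend to a homogeneous anti-involution of $\mathcal S_h$.*

*Proof.* Put $z=z_1+z_2$, $\lambda=(\varnothing\,|\,h)$ and $\mu=(1^h\,|\,\varnothing)$. We work in the block containing $\lambda$ and $\mu$. It has only one node of residue $0$, so each of its bipartitions has an empty component. Hence every other bipartition in the block either dominates $\mu$ or is dominated by $\lambda$.

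Both $S^\lambda$ and $S^\mu$ have rank one, with a generator in degree $2$, and the $\psi_k$ act on them as zero. The two eigenvalues of each $y_m$ are congruent modulo $z$, and those of $y_2$ differ by exactly $z$. So $R_h$ acts on $V_\lambda\oplus V_\mu$ through
$$B=\{(a,b)\in\mathcal O^2: a\equiv b\bmod z\}.$$
It follows that $\operatorname{EXT}^1_{R_h}(S^\lambda,S^\mu)\cong\mathcal O/(z)\cong\mathbb Q[x]$. By (T1), $\mathcal E=\operatorname{EXT}^1(\Delta(\lambda),\Delta(\mu))$ embeds in this module, so $\mathcal E$ is cyclic.

We claim that $\mathcal E\ne0$. The module $(R_h)_{\ge\lambda}/(R_h)_{>\mu}$ is the truncation of a subquotient of $\mathcal S_h\varepsilon$ that is an extension of $\Delta(\lambda)$ by $\Delta(\mu)$, up to shifts. It has basis
$$\psi_{\mathsf t^\lambda\mathsf t^\lambda}=(y_2+z_2-x)(y_h+z_2-x)1_{\mathbf i},\qquad\psi_{\mathsf t^\mu\mathsf t^\mu}=(y_1-z_2^2)1_{\mathbf i}.$$
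These elements act on $V_\mu$ by $(z_2-z_1)(z-hx)$ and $(z_1-z_2)z$, and the second kills $V_\lambda$. The extension splits only if the second scalar divides the first. It does not, which proves the claim.

Let $P$ be the graded projective cover of $\Delta(\lambda)$, modulo its standard factors above $\mu$. Then $P$ is indecomposable. Since $\mathcal E$ is nonzero and cyclic, $P$ is a non-split extension of $\Delta(\lambda)$ by a single module $q^d\Delta(\mu)$. Its class has annihilator $(z)$, so $\operatorname{END}(P)\cong B$ has graded rank $1+q^2$.

Suppose that $*$ extends. Then $\mathcal S_h$ is graded cellular by Lemma 5.2.1. By graded Brauer–Humphreys reciprocity [HM1, §2], $\operatorname{END}(P)$ has graded rank $1+q^{2d}$, so $d=1$. But $B$, $S^\lambda$ and $S^\mu$ are concentrated in even degrees. The $B$-module $\pi P$ therefore splits into its even part $S^\lambda$ and its odd part $qS^\mu$. By (T1), $P$ splits as well, which is a contradiction. ∎
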